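\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{finalremarks}[theorem]{Final remarks}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\UC}{\mathit{UC}_2}
\newcommand{\VN}{\mathit{VN}}
\newcommand{\St}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Two points determine the centre]{Right isometries, factorization and two-point determination of topological centres for Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filali and Galindo computed the centres of $A(G)^{**}$ and $\UC(G)^*$ for certain products of a compact group and an amenable group. We show, for much larger classes of groups, that two elements suffice to test membership of the centre and that commutators measure the distance to it.

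Let $G$ be non-discrete and amenable, with compact covering number at most its local weight $\eta$. This includes every non-discrete $\sigma$-compact amenable group. Then $A(G)^{**}$ contains $2^{2^\eta}$ right isometries, any two of which satisfy
\[\dist(\Phi,A(G))\le\|[\Phi,\Psi_1]\|+\|[\Phi,\Psi_2]\|\qquad(\Phi\in A(G)^{**}).\]
For every amenable group, the norm of the inner derivation defined by $\Phi$ lies between $\dist(\Phi,A(G))$ and twice this number, and both constants are optimal. No amenability is needed for $\UC(G)^*$: its centre is $B_r(G)$ for every locally compact group, and two elements determine it when $G$ is $\sigma$-compact.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathcal A$ be a commutative Banach algebra. Under the first Arens product \cite{Arens}, the centre of $\mathcal A^{**}$ contains $\mathcal A$ and coincides with both topological centres. When it equals $\mathcal A$, the algebra is called strongly Arens irregular \cite{DL}. For the Fourier algebra $A(G)$ of a locally compact group, the description of this centre is tied to a second question: is the centre of $\UC(G)^*$ the reduced Fourier--Stieltjes algebra $B_r(G)$?

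Lau and Losert \cite{LL93} answered the second question for second countable groups in which $\overline{[G,G]}$ is not open. They obtained strong Arens irregularity for the amenable groups in this class and for discrete amenable groups. Countable products of compact groups were treated in \cite{LL05}, and compact groups whose weight has uncountable cofinality in \cite{FNM11}. Hu \cite{Hu06} studied the passage to open subgroups. Losert announced strong Arens irregularity for $SU(2)$ \cite{Lo08}, and disproved it for discrete groups containing a non-abelian free group \cite{Lo16}.

Filali and Galindo \cite[Theorem 9.5]{FG} settled both questions for $G_1\times H$, where $H$ is amenable, its local weight is at most that of $G_1$, and $G_1$ is compact of one of three types: of weight with uncountable cofinality, a suitable infinite product, or connected of infinite dual rank. Their proof factorizes large families of operators and uses infinitely many elements of the second dual.

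For convolution algebras, much finer information is available. Dales, Lau and Strauss \cite{DLS} showed that two elements determine the topological centre of $\ell^1(S)^{**}$ for many semigroups $S$. Small determining sets for group algebras and related algebras were found in \cite{BIP,FNP,FS20}. We know of no counterpart for Fourier algebras of non-abelian groups. The present paper provides one, in a quantitative form.

Write $w(G)$ for the local weight and $\kappa(G)$ for the compact covering number. Put $[\Phi,\Psi]=\Phi\Psi-\Psi\Phi$ and $\ad_\Phi(\Psi)=[\Phi,\Psi]$. Our results are the following.
\begin{enumerate}
\item If $G$ is non-discrete and amenable with $\kappa(G)\le w(G)=\eta$, then $A(G)^{**}$ contains $2^{2^\eta}$ right isometries, any $n$ of which satisfy
\[\sum_{i=1}^n\|[\Phi,\Psi_i]\|\ge(n-1)\dist(\Phi,A(G))\qquad(\Phi\in A(G)^{**}).\]
So any two of them determine the centre, and two is the least possible number (Theorems \ref{alg} and \ref{two}). This covers every infinite compact group.
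\item For every amenable $G$ and every $\Phi\in A(G)^{**}$,
\[\dist(\Phi,A(G))\le\|\ad_\Phi\|\le2\dist(\Phi,A(G)),\]
and neither constant can be improved (Theorem \ref{sharp}).
\item For every $G$, amenable or not, the topological centres of $\UC(G)^*$ and $C_r^*(G)^\perp$ are $B_r(G)$ and $\{0\}$. Two elements determine the first of these when $G$ is $\sigma$-compact (Theorem \ref{uc}). Without $\sigma$-compactness, even countably many may fail to do so (Example \ref{free}).
\end{enumerate}
Statements (ii) and (iii) contain the three conclusions of \cite[Theorem 9.5]{FG}, with no compact factor and no condition on weights.

Several ideas come from earlier work. The factorization method is Neufang's, and he proposed its use for $\VN(G)$ in \cite{Neu}. Its implementation through coefficients of representations follows \cite{FNM11,FG}. Chains of compact subgroups were used in \cite{LL93,Hu95}. Our separation of two test elements is an operator version of the slowly oscillating functions of \cite{FS07,BIP}, obtained by the convexity argument behind quasicentral approximate units \cite{Arv}. Lemma \ref{recover} is modelled on the recovery operators of Knill and Laflamme \cite{KL}. The main new ingredient is Theorem \ref{key}, which supplies suitable coefficients on every non-discrete group.

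Section \ref{sec2} fixes the notation. Section \ref{sec3} constructs the coefficients, and Section \ref{sec4} turns them into a factorization theorem that also controls products taken in the opposite order. The last two sections apply this theorem to $A(G)^{**}$ and to $\UC(G)^*$.

\section{Some basic definitions and notation}\label{sec2}

\subsection{The Fourier algebra and its second dual}
Let $\lambda$ be the left regular representation of $G$. The algebra $A(G)$ consists of the functions $\omega_{\zeta,\zeta'}(g)=\ip{\lambda(g)\zeta,\zeta'}$ with $\zeta,\zeta'\in L^2(G)$, and its dual is $\VN(G)$. We use the same notation for vector-valued $L^2$-functions, and write $\omega_\zeta=\omega_{\zeta,\zeta}$. The algebra is regular, its compactly supported elements are dense, and points are sets of synthesis \cite{Ey}.

Let $\St\subseteq A(G)$ be the set of normal states of $\VN(G)$, and put
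\[\St_c=\{\omega_\xi:\xi\in C_c(G),\ \|\xi\|_2=1\}.\]
If $G$ is amenable, then $A(G)$ has an approximate identity in $\St_c$ \cite{Lep}.

For $u,v\in A(G)$, $T\in\VN(G)$ and $\Phi,\Psi\in A(G)^{**}$, set
\[\ip{u\cdot T,v}=\ip{T,uv},\qquad \ip{\Psi\cdot T,v}=\ip{\Psi,v\cdot T},\qquad\ip{\Phi\Psi,T}=\ip{\Phi,\Psi\cdot T}.\]
The maps $\Psi\mapsto\Psi\cdot T$ and $\Psi\mapsto\Psi\Phi$ are weak$^*$-continuous. In particular, if $u_\alpha\to\Psi$ weak$^*$, then
\begin{equation}\label{opp}\ip{\Psi\Phi,T}=\lim_\alpha\ip{\Phi,u_\alpha\cdot T}.\end{equation}
For $u\in\St$, the map $T\mapsto u\cdot T$ is normal, unital and completely positive, and it preserves $C_r^*(G)$.

For a compact subgroup $N$, let $P_N=\int_N\lambda(n)\,dn$, with normalized Haar measure. This is a projection, and $u\cdot P_N=\int_Nu(n)\lambda(n)\,dn$.

\subsection{The space $\UC(G)$}
The closed span $\UC(G)$ of $A(G)\cdot\VN(G)$ is the unital $C^*$-algebra generated by the operators of compact support, and $C_r^*(G)$ is an ideal in it. The formulas above make $\UC(G)^*$ a Banach algebra, whose topological and algebraic centres coincide. There are $\ell^1$-direct sums
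\[\UC(G)^*=B_r(G)\oplus_1C_r^*(G)^\perp,\qquad B_r(G)=A(G)\oplus_1B_s(G).\]
Here $C_r^*(G)^\perp$ is an ideal, while $B_r(G)$ is central and acts by $\ip{b,v\cdot T}=\ip{T,bv}$. The second decomposition is given by a central projection of $C^*_r(G)^{**}$. For amenable $G$ we have $B_r(G)=B(G)$. See \cite{Ars,Gra,LL93}.

For $\Theta\in\UC(G)^*$ and $v\in A(G)$, we regard $v\Theta$ as the element $T\mapsto\ip{\Theta,v\cdot T}$ of $A(G)^{**}$. It vanishes on $C_r^*(G)$ if $\Theta$ does. The definitions give
\begin{equation}\label{lift}[v\Theta,\Psi]=v\,[\Theta,\Psi|_{\UC(G)}]\qquad(\Psi\in A(G)^{**}).\end{equation}

In a $C^*$-algebra, write $x\prec y$ if $\left(\begin{smallmatrix}y&x\\x^*&y\end{smallmatrix}\right)\ge0$. This relation is preserved by sums and by completely positive maps, and $k^{1/2}xk^{1/2}\prec k$ whenever $k\ge0$ and $\|x\|\le1$. For a bounded functional $f$, put $f^\sharp=\frac12(|f|+|f^*|)$. Then $f^\sharp$ is positive, has norm $\|f\|$, and belongs to each central summand of the dual that contains $f$. Polar decomposition and the Cauchy--Schwarz inequality give
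\begin{equation}\label{maj}|f(x)|\le f^\sharp(y)\qquad\text{whenever }x\prec y.\end{equation}

\subsection{Subgroups}
If $\eta$ is infinite and $w(G),\kappa(G)\le\eta$, then $L^2(G)$, $A(G)$ and $C_r^*(G)$ have dense subsets of cardinality at most $\eta$.

Let $H$ be an open subgroup. Then $\VN(H)\subseteq\VN(G)$, and $T\mapsto1_H\cdot T$ is a normal conditional expectation onto $\VN(H)$. Restriction of functionals gives weak$^*$-continuous homomorphisms
\[A(G)^{**}\to A(H)^{**},\qquad C_r^*(G)^\perp\to C_r^*(H)^\perp.\]
They are contractive, and composition with the expectation provides isometric weak$^*$-continuous right inverses.

We use two structure theorems.
\begin{itemize}
\item[(KK)] In a compactly generated locally compact group $H$, each countable intersection of identity neighbourhoods contains a compact normal subgroup $K$ with $H/K$ second countable (Kakutani--Kodaira, \cite[8.7]{HR}).
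\item[(GY)] Every locally compact group has an open subgroup $K$ with arbitrarily small compact normal subgroups $N$ such that $K/N$ is a Lie group (Gleason--Yamabe). Every one-parameter subgroup of such a quotient lifts to $K$. See \cite[Chapter IV]{MZ}.
\end{itemize}

\section{Almost isometric multipliers of $A(G)$}\label{sec3}

In this section we fix a unit vector $\xi\in C_c(G)$, the state $\phi=\omega_\xi$, and a compact neighbourhood $Q$ of $\supp\xi$. We also fix finite sets $V\subseteq A(G)$ and $W\subseteq C_r^*(G)$, and $\eps>0$. Call $u\in\St$ \emph{admissible} if it vanishes outside $QQ^{-1}$ and
\[\|vu\|>\|v\phi\|-\eps\qquad(v\in V).\]
The support condition holds when $u$ is the state of a vector supported in $Q$.

\begin{theorem}\label{key}
Let $G$ be a non-discrete locally compact group.
\begin{enumerate}
\item There is an admissible $u$ with $|\ip{h,u}|<\eps$ for all $h\in W$.
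\item Let $N$ be a compact subgroup which is an intersection of at most $\theta$ open sets, where $\aleph_0\le\theta<w(G)$. Then there is an admissible $u$ with $\ip{P_N,u}=0$.
\end{enumerate}
\end{theorem}

We give two constructions. In the first, $u$ is pointwise close to $\phi$. In the second, $u$ is the state of a superposition of translates of one vector.

\subsection{Representations of a fixed dimension}
Give $M_d$ the inner product defined by its normalized trace $\operatorname{tr}$. For a Borel map $c:G\to U(d)$ and $g\in G$, define $b_{c,g}\in L^2(G;M_d)$ by
\[b_{c,g}(s)=\xi(s)\,c(g^{-1}s)c(s)^*.\]

\begin{lemma}\label{point}
There are a finite set $D\subseteq G$ and $\delta>0$ with the following property. If $c,c':G\to U(d)$ are Borel and $\|b_{c,g}-b_{c',g}\|_2<\delta$ for all $g\in D$, then the state of the vector $\xi c^*c'\in L^2(G;M_d)$ is admissible.
\end{lemma}

\begin{proof}
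By Kaplansky's theorem, the norm of $A(G)$ is attained as a supremum over contractions in the span of $\lambda(G)$. It is therefore lower semicontinuous for pointwise convergence. So there are $D$ and $\delta$ such that $|u-\phi|<\delta$ on $D$ implies the required norm inequalities.

Let $u$ be the state of $\xi c^*c'$. Put $x(s)=c(g^{-1}s)c(s)^*$, and define $x'(s)$ likewise from $c'$. The trace property gives
\[u(g)-\phi(g)=\int\xi(g^{-1}s)\overline{\xi(s)}\,\operatorname{tr}\bigl(x(s)^*(x'(s)-x(s))\bigr)\,ds.\]
Hence $|u(g)-\phi(g)|\le\|b_{c,g}-b_{c',g}\|_2$.
\end{proof}

\begin{lemma}\label{caseA}
Suppose that an open subgroup $K$ has continuous representations $\sigma_n:K\to U(d)$, with $d$ fixed, whose entries tend weak$^*$ to $0$ in $L^\infty(K)$. Then Theorem \ref{key}\textup{(i)} holds.
\end{lemma}

\begin{proof}
Choose representatives $x$ for the left cosets of $K$, and put $c_n(xk)=\sigma_n(k)$. The function $s\mapsto c_n(g^{-1}s)c_n(s)^*$ is constant on left cosets, and only finitely many of these meet $\supp\xi$. After passing to a subsequence, $b_{c_n,g}$ therefore converges for each $g\in D$.

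Fix a large $n$. For all large $l$, the state $u_l$ of $\xi c_n^*c_l$ is admissible by Lemma \ref{point}. These vectors are supported in $Q$ and tend weakly to $0$ as $l\to\infty$. For $f\in C_c(G)$, the operator $\lambda(f)1_Q$ is Hilbert--Schmidt. So $h1_Q$ is compact for every $h\in C_r^*(G)$, and $\ip{h,u_l}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}\textup{(ii)}]
Let $H$ be a compactly generated open subgroup containing $N\cup Q\cup D$. Intersect at most $\theta$ subgroups given by (KK). Using the uniform continuity of $\xi$, we obtain a compact normal subgroup $K\subseteq N$ of $H$ such that $\xi$ is constant on the cosets of $K$ and $H/K$ has weight at most $\theta$.

The group $K$ has more than $\theta$ inequivalent irreducible representations. Otherwise $\{e\}$ would be an intersection of at most $\theta$ open subsets of $G$, and local compactness would give $w(G)\le\theta$. Hence more than $\theta$ of them have one and the same dimension $d$.

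For each such $\sigma$ we construct a Borel map $c_\sigma:H\to U(d)$ with
\[c_\sigma(sk)=c_\sigma(s)\sigma(k)\qquad(s\in H,\ k\in K).\]
Extend $\sigma$ to a continuous map $F:H\to M_d$, and put $f(s)=\int_KF(sk)\sigma(k)^*\,dk$. Then $f(e)=1$ and $f(sk)=f(s)\sigma(k)$. On the open set $O$ where $f$ is invertible, $f|f|^{-1}$ is continuous, unitary and has the same equivariance. Cover $H$ by countably many translates $s_nO$. Put $c_\sigma(s)=(f|f|^{-1})(s_n^{-1}s)$, where $n$ is least with $s\in s_nO$. Outside $H$, put $c_\sigma=1$.

Each $b_{c_\sigma,g}$ with $g\in D$ is constant on the cosets of $K$. So the tuples $(b_{c_\sigma,g})_{g\in D}$ lie in $L^2(H/K;M_d)^D$, a space of density at most $\theta$. Two inequivalent representations $\sigma,\sigma'$ must therefore satisfy the hypothesis of Lemma \ref{point}, and the state $u$ of $\Xi=\xi c_\sigma^*c_{\sigma'}$ is admissible.

Schur's lemma gives $\int_K\Xi(sk)\,dk=0$ for every $s$. As $K$ is normal in $H$, this says that $P_K\Xi=0$. Since $P_N\le P_K$, we get $\ip{P_N,u}=0$.
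\end{proof}

\subsection{Superpositions}
For $t_1,\dots,t_m\in G$ and $r_1,\dots,r_m\ge0$ with $\sum r_j^2=1$, put
\[\|v\|_{t,r}=\sup\Bigl\{\Bigl|\sum_{j,k}B_{kj}\,r_jr_k\,v(t_kt_j^{-1})\Bigr|:B\in M_m,\ \|B\|\le1\Bigr\}.\]
This seminorm depends continuously on the points $t_j$. It is dominated by $\|v\|$, because $\omega_{\zeta,\zeta'}(t_kt_j^{-1})=\ip{\lambda(t_j^{-1})\zeta,\lambda(t_k^{-1})\zeta'}$.

\begin{lemma}\label{sample}
There are points $t_j\in\supp\xi$ and weights $r_j$ such that
\begin{equation}\label{samp}\|v\|_{t,r}>\|v\phi\|-\eps/2\qquad(v\in V).\end{equation}
\end{lemma}

\begin{proof}
For $v=\omega_{\zeta,\zeta'}$, put $Z(s)=\xi(s)\lambda(s^{-1})\zeta$ and $Z'(s)=\xi(s)\lambda(s^{-1})\zeta'$. These vectors of $L^2(G;L^2(G))$ satisfy $\omega_{Z,Z'}=v\phi$.

Partition $\supp\xi$ into finitely many Borel sets $Y_j$ on which all the maps $s\mapsto\lambda(s^{-1})\zeta$ and $s\mapsto\lambda(s^{-1})\zeta'$ arising from $V$ have small oscillation. Choose $t_j\in Y_j$, put $r_j=\|\xi1_{Y_j}\|_2$, and discard the indices with $r_j=0$. The vectors $\xi_j=\xi1_{Y_j}/r_j$ are orthonormal. The vector $Z$ is close to $\sum r_j\xi_j\otimes\lambda(t_j^{-1})\zeta$, and similarly for $Z'$. So $v\phi$ is as close in norm as we wish to
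\[\sum_{j,k}r_jr_k\,v(t_kt_j^{-1})\,\omega_{\xi_j,\xi_k}.\]
This function has norm at most $\|v\|_{t,r}$, since the matrix $(\ip{S\xi_j,\xi_k})_{k,j}$ is a contraction whenever $S$ is.
\end{proof}

Let $\Delta$ be the normal $*$-homomorphism on $\VN(G)$ with $\Delta(\lambda(g))=\lambda(g)\otimes\lambda(g)$.

\begin{lemma}\label{recover}
Let $x_1,\dots,x_m\in\VN(G)$ satisfy $\sum x_jx_j^*\le1$, let $\chi,\psi\in L^2(G)$ be unit vectors, and let $v=\omega_{\zeta,\zeta'}$. Suppose that, for every $j$,
\begin{equation}\label{rec}\|\Delta(x_j^*)(\zeta\otimes\chi)-r_j\lambda(t_j^{-1})\zeta\otimes\psi\|\le\delta,\end{equation}
and that the same holds for $\zeta'$. Then $\|v\omega_\chi\|\ge\|v\|_{t,r}-m^2\delta(\|\zeta\|+\|\zeta'\|)$.
\end{lemma}

\begin{proof}
If $\|B\|\le1$, then $T=\sum B_{kj}x_kx_j^*$ is a contraction, and
\[\ip{T,v\omega_\chi}=\sum_{j,k}B_{kj}\ip{\Delta(x_j^*)(\zeta\otimes\chi),\Delta(x_k^*)(\zeta'\otimes\chi)}.\]
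Each inner product is within $\delta(\|\zeta\|+\|\zeta'\|)$ of $r_jr_kv(t_kt_j^{-1})$.
\end{proof}

\begin{lemma}\label{caseB}
Suppose that $G$ has a one-parameter subgroup $X$ whose centralizer is not open. Then Theorem \ref{key}\textup{(i)} holds.
\end{lemma}

\begin{proof}
Take $t_j,r_j$ from Lemma \ref{sample}. The centralizer of $X$ is closed and nowhere dense. We can therefore move the $t_j$ into distinct right cosets of it, keeping them in the interior of $Q$ and preserving \eqref{samp}. The one-parameter subgroups $X_j=t_j^{-1}Xt_j$ are then distinct and non-trivial.

Choose $K$ and $N$ as in (GY), with $N$ so small that the images $s\mapsto\exp(sY_j)$ of the $X_j$ in $K/N$ are still distinct and non-trivial. Pick a real linear form $\ell$ on the Lie algebra such that the numbers $z_j=e^{i\ell(Y_j)}$ are distinct and different from $1$. Let $f$ be a smooth real function on $K/N$ with differential $\ell$ at the identity, and write $(Y_jf)(y)=\frac{d}{ds}f(\exp(sY_j)y)|_{s=0}$.

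For $\psi\in C_c(K)$, put $\psi^R(s)=\psi(s)e^{-iRf(sN)}$. Taylor's formula gives
\[\|\lambda(X_j(1/R))\psi^R-e^{iY_jf}\psi^R\|_2\to0\qquad(R\to\infty).\]
The function $e^{iY_jf}$ is close to $z_j$ near the identity. First take the support of $\psi$ small, and then take $R$ large. This produces unit vectors $\psi_n$ with $t_j\supp\psi_n\subseteq Q$, and elements $g_n=X(1/R_n)\to e$, such that
\begin{equation}\label{eig}\|(\lambda(g_n)-z_j)\lambda(t_j)\psi_n\|\to0\qquad(1\le j\le m).\end{equation}
The vectors $\lambda(t_j)\psi_n$ are asymptotically orthogonal, since the $z_j$ are distinct. So $\chi_n=\sum r_j\lambda(t_j)\psi_n$ satisfies $\|\chi_n\|\to1$.

Choose continuous functions $\varphi_j:\mathbb T\to[0,1]$ with disjoint supports and $\varphi_j(z_j)=1$. Put $x_{j,n}=\varphi_j(\lambda(g_n))\lambda(t_j)$, so that $\sum_jx_{j,n}x_{j,n}^*\le1$. Let $\zeta\in L^2(G)$. Since $\lambda(g_n)\zeta\to\zeta$, \eqref{eig} shows that $\zeta\otimes\lambda(t_k)\psi_n$ is an approximate eigenvector of $\Delta(\lambda(g_n))$ with eigenvalue $z_k$. The functional calculus gives
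\[\|\Delta(x_{j,n}^*)(\zeta\otimes\chi_n)-r_j\lambda(t_j^{-1})\zeta\otimes\psi_n\|\to0.\]
By Lemma \ref{recover} and \eqref{samp}, the state of $\chi_n/\|\chi_n\|$ is admissible for large $n$.

Finally, $\|h\lambda(g_n)-h\|\to0$ for $h\in C_r^*(G)$. So \eqref{eig} yields $(1-z_j)h\lambda(t_j)\psi_n\to0$, and hence $h\chi_n\to0$.
\end{proof}

\begin{lemma}\label{caseC}
Suppose that $G$ is totally disconnected and that each compact open subgroup has irreducible representations of arbitrarily large dimension. Then Theorem \ref{key}\textup{(i)} holds.
\end{lemma}

\begin{proof}
Take $t_j,r_j$ from Lemma \ref{sample}. Perturb each $v\in V$ by at most $\eps/8$ so that $v=\omega_{\zeta,\zeta'}$ with $\zeta,\zeta'$ fixed by a compact open subgroup. For the norm inequalities, it suffices to obtain $\|vu\|\ge\|v\|_{t,r}$ for the perturbed functions.

Choose a compact open subgroup $K$ fixing all the vectors $\lambda(t_j^{-1})\zeta$ and $\lambda(t_j^{-1})\zeta'$. Take it so small that $t_jK\subseteq Q$ and
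\[\|h\lambda(t_j)(1-P_K)\|<\eps/m\qquad(h\in W,\ 1\le j\le m).\]
Let $n(g)$ be the number of left cosets of $K$ in $KgK$. Choose an irreducible representation $\sigma$ of $K$ on $\mathbb C^d$, with $d>\sum_{j,k}n(t_k^{-1}t_j)$.

Fix a unit vector $y_0\in\mathbb C^d$. For $y\in\mathbb C^d$, let $w_y\in\lambda(C(K))$ act as $\ip{\,\cdot\,,y_0}y$ in $\sigma$, and as $0$ in the other irreducible representations of $K$. Put $q=w_{y_0}$. Then
\[w_y^*w_y=\|y\|^2q,\qquad w_y^*=qw_y^*,\qquad\lambda(k)w_y=w_{\sigma(k)y},\qquad P_Kw_y=0.\]

For $g\in G$, the span $\mathcal H$ of the operators $\lambda(s)w_y$, with $s\in KgK$ and $y\in\mathbb C^d$, has dimension at most $n(g)d$. It is a $K$-module under left multiplication. The dimension of $q\mathcal H$ is the multiplicity of $\sigma$ in $\mathcal H$, so it is at most $n(g)$. Consequently, for fixed $y'$, the linear map $y\mapsto w_{y'}^*\lambda(g)w_y\in q\mathcal H$ has rank at most $n(g)$.

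By the choice of $d$, we can now pick unit vectors $y_1,\dots,y_m$ successively so that $x_j=\lambda(t_j)w_{y_j}$ satisfy $x_k^*x_j=0$ for $k<j$. These are partial isometries with initial projection $q$ and orthogonal ranges.

Take a unit vector $\psi\in qL^2(K)$, and put $\chi=\sum r_jx_j\psi$. This unit vector is supported in $Q$. As $K$ fixes $\lambda(t_j^{-1})\zeta$, we have
\[\Delta(x_j^*)(\zeta\otimes\chi)=\lambda(t_j^{-1})\zeta\otimes x_j^*\chi=r_j\lambda(t_j^{-1})\zeta\otimes\psi,\]
and likewise for $\zeta'$. Lemma \ref{recover}, with $\delta=0$, shows that $\omega_\chi$ is admissible. Since $P_Kw_{y_j}=0$, we also have $\|h\chi\|<\eps$ for $h\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}\textup{(i)}]
Suppose that $G$ is totally disconnected. Its compact open subgroups are infinite. If Lemma \ref{caseC} does not apply, one of them has infinitely many inequivalent irreducible representations of a fixed dimension. Lemma \ref{caseA} then applies, by the orthogonality relations.

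Otherwise, (GY) gives an open subgroup $K$ and a compact normal subgroup $N$ of $K$ such that $L=K/N$ is a non-trivial connected Lie group. If $L$ is abelian, take a sequence of characters tending to infinity in $\widehat L$. Lemma \ref{caseA} applies, by the Riemann--Lebesgue lemma.

If $L$ is not abelian, lift a non-central one-parameter subgroup of $L$ to $K$. The centralizer of the lift is not open, since every open subgroup of $K$ maps onto $L$. So Lemma \ref{caseB} applies.
\end{proof}

\section{Factorizations of $\VN(G)$}\label{sec4}

In this section $G$ is non-discrete and $\kappa(G)\le w(G)=\eta$. Amenability is not assumed.

Fix dense families $(v_\iota)_{\iota<\eta}$ in $\St$ and $(h_\iota)_{\iota<\eta}$ in $C_r^*(G)$. Let $\F$ be the set of non-empty finite subsets of $\eta$, and let $E_F$ be the span of $\{v_\iota:\iota\in F\}$. Fix an ultrafilter $\mathcal U$ on $\F$ containing each set $\{F:\iota\in F\}$. The symbol $\lim_F$ denotes the limit along $\mathcal U$, taken in the weak$^*$ topology in dual spaces.

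\begin{theorem}\label{fact}
Let $(\phi_\gamma)_{\gamma\in\Gamma}$ be a family in $\St_c$, with $1\le|\Gamma|\le\eta$. There are states $\Lambda_\gamma\in A(G)^{**}$ vanishing on $C_r^*(G)$ and, for each $\Phi\in A(G)^{**}$, a finitely additive positive measure $m_\Phi$ on the subsets of $\Gamma$, with the following properties.

Write $\Phi|_{\UC(G)}=b+\Theta$, with $b\in B_r(G)$ and $\Theta\in C_r^*(G)^\perp$. Then $m_\Phi(\Gamma)\le\|\Theta\|$. Moreover, for every $J\subseteq\Gamma$ and all contractions $(S_\gamma)_{\gamma\in J}$ in $\VN(G)$, there is a contraction $T\in\VN(G)$ such that, for all $\gamma\in J$ and all $\Phi$,
\begin{gather}
\Lambda_\gamma\cdot T=\phi_\gamma\cdot S_\gamma,\label{F1}\\
|\ip{\Lambda_\gamma\Phi,T}-\ip{b,\phi_\gamma\cdot S_\gamma}|\le m_\Phi(J).\label{F2}
\end{gather}
\end{theorem}

Identity \eqref{F1} computes $\Phi\Lambda_\gamma$, while \eqref{F2} bounds the opposite product. The additivity of $m_\Phi$ is what makes two test elements sufficient.

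For each $\gamma$, fix a compact set $C_\gamma=QQ^{-1}$ associated with $\phi_\gamma$ as in Section \ref{sec3}. Enumerate $\Gamma\times\F$ bijectively as $(\gamma_\alpha,F_\alpha)_{\alpha<\eta}$, and put $\eps_\alpha=1/|F_\alpha|$. For positive operators with bounded sums, write $k_I=\sum_{\alpha\in I}k_\alpha$.

\begin{lemma}\label{bands}
There are $u_\alpha\in\St$, $k_\alpha\in C_r^*(G)$ and $d_\alpha\in\VN(G)$, with $0\le k_\alpha\le d_\alpha$ and $\sum_{\alpha<\eta}d_\alpha\le1$, such that:
\begin{itemize}
\item[(a)] $u_\alpha$ vanishes outside $C_{\gamma_\alpha}$, and $\|vu_\alpha\|\ge\|v\phi_{\gamma_\alpha}\|-\eps_\alpha\|v\|$ for $v\in E_{F_\alpha}$;
\item[(b)] $|\ip{h_\iota,u_\alpha}|<\eps_\alpha$ and $\ip{k_\alpha,v_\iota u_\alpha}>1-\eps_\alpha$ for $\iota\in F_\alpha$;
\item[(c)] if $\alpha\in I\subseteq\eta$, then $u_\alpha\cdot k_I\le d_I+c$ for some self-adjoint $c\in C_r^*(G)$.
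\end{itemize}
\end{lemma}

\begin{proof}
Condition (a) holds for any admissible state if we take $\eps=\eps_\alpha/3$ and let $V$ be a finite $\eps$-net in the unit sphere of $E_{F_\alpha}$. Let $(f_i)$ be an approximate unit of positive contractions in $C_r^*(G)$.

\emph{Case 1: $\eta=\aleph_0$.} We construct $0=y_0\le y_1\le\dots\le1$ in $C_r^*(G)$. Given $y_n$, Theorem \ref{key}(i) provides $u_n$ satisfying (a), the first half of (b), and
\[\ip{y_n,v_\iota u_n}=\ip{v_\iota\cdot y_n,u_n}<\eps_n/2\qquad(\iota\in F_n).\]
The elements $y^{(i)}=y_n+(1-y_n)^{1/2}f_i(1-y_n)^{1/2}$ of $C_r^*(G)$ lie between $y_n$ and $1$. They satisfy $\ip{b,y^{(i)}}\to b(e)$ for every $b\in B_r(G)$. Hence $u_j\cdot y^{(i)}-y^{(i)}\to0$ weakly in $C_r^*(G)$ for $j\le n$. By Mazur's theorem, some convex combination $y_{n+1}$ of the $y^{(i)}$ satisfies
\[\ip{y_{n+1},v_\iota u_n}>1-\eps_n/2\quad(\iota\in F_n),\qquad\|u_j\cdot y_{n+1}-y_{n+1}\|<2^{-n}\quad(j\le n).\]
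Put $k_n=d_n=y_{n+1}-y_n$. Then (b) holds. For each $j$, the series $\sum_n(u_j\cdot d_n-d_n)$ converges absolutely in $C_r^*(G)$, which gives (c).

\emph{Case 2: $\eta>\aleph_0$.} We construct compact subgroups $N'_\alpha\subseteq N_\alpha$, each an intersection of at most $\max(|\alpha|,\aleph_0)$ open sets. For $v\in\St$, the set $\{v=1\}$ is a closed $G_\delta$ subgroup, and (KK) provides arbitrarily small compact $G_\delta$ subgroups. So at stage $\alpha$ we can choose $N_\alpha\subseteq\bigcap_{\beta<\alpha}N'_\beta$ such that
\[v_\iota=1\text{ on }N_\alpha,\qquad\|P_{N_\alpha}h_\iota-h_\iota\|<\eps_\alpha\qquad(\iota\in F_\alpha).\]
Theorem \ref{key}(ii) gives $u_\alpha$ satisfying (a) and $\ip{P_{N_\alpha},u_\alpha}=0$. The first half of (b) follows from the Cauchy--Schwarz inequality. Put
\[N'_\alpha=N_\alpha\cap\{u_\alpha=1\},\qquad d_\alpha=P_{N'_\alpha}-P_{N_\alpha}.\]
The $d_\alpha$ are mutually orthogonal projections, and $\ip{d_\alpha,v_\iota u_\alpha}=1$ for $\iota\in F_\alpha$. Thus (b) holds with $k_\alpha=d_\alpha f_id_\alpha$ for large $i$.

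To prove (c), we consider separately the indices above and below $\alpha$. For $\beta>\alpha$ we have $u_\alpha=1$ on $N_\beta$, so $u_\alpha\cdot k_\beta\le u_\alpha\cdot d_\beta=d_\beta$. Next, $\sum_{\beta<\alpha}k_\beta\le P_{N_\alpha}$. The positive operator $x=u_\alpha\cdot P_{N_\alpha}$ satisfies
\[x\le u_\alpha\cdot P_{N'_\alpha}=P_{N'_\alpha},\qquad xP_{N_\alpha}=\ip{P_{N_\alpha},u_\alpha}P_{N_\alpha}=0.\]
So $x\le d_\alpha$. Altogether, $u_\alpha\cdot k_I\le d_I+u_\alpha\cdot k_\alpha$ when $\alpha\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fact}]
Let $\alpha(\gamma,F)$ be the index of $(\gamma,F)$, and put $\Lambda_\gamma=\lim_Fu_{\alpha(\gamma,F)}$. This state vanishes on $C_r^*(G)$ by (b). For $J\subseteq\Gamma$, let $I(J)=\{\alpha:\gamma_\alpha\in J\}$. Given $\Phi$, extend $\Theta^\sharp$ to a positive functional $\mu$ on $\VN(G)$ of the same norm, and define $m_\Phi(J)=\mu(d_{I(J)})$. Then $m_\Phi$ is finitely additive and $m_\Phi(\Gamma)\le\|\Theta\|$.

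Fix $J$ and $(S_\gamma)$, and write $I=I(J)$. Let $\alpha\in I$ and $\gamma=\gamma_\alpha$. By (a), the functional $v\mapsto\ip{S_\gamma,v\phi_\gamma}$ on $E_{F_\alpha}$ is dominated by $\|vu_\alpha\|+\eps_\alpha\|v\|$. Apply the Hahn--Banach theorem in $A(G)\oplus A(G)$, with the norm $\|v'\|+\eps_\alpha\|v''\|$. We obtain a contraction $T_\alpha\in\VN(G)$ with
\[|\ip{T_\alpha,vu_\alpha}-\ip{S_\gamma,v\phi_\gamma}|\le\eps_\alpha\|v\|\qquad(v\in E_{F_\alpha}).\]
The weak$^*$-convergent sum
\[T=\sum_{\alpha\in I}k_\alpha^{1/2}T_\alpha k_\alpha^{1/2}\]
is a contraction, and $T\prec k_I$.

Let $\alpha\in I$ and $\iota\in F_\alpha$, and let $\rho$ be the normal state $v_\iota u_\alpha$. By (b),
\[|\rho(T)-\rho(T_\alpha)|\le\rho(1-k_\alpha)+2\rho\bigl((1-k_\alpha^{1/2})^2\bigr)^{1/2}\le\eps_\alpha+2\sqrt{\eps_\alpha}.\]
Taking limits gives $\ip{\Lambda_\gamma\cdot T,v_\iota}=\ip{\phi_\gamma\cdot S_\gamma,v_\iota}$ for all $\gamma\in J$ and $\iota<\eta$. This proves \eqref{F1}.

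For \eqref{F2}, fix $\gamma\in J$ and write $\alpha=\alpha(\gamma,F)$. By \eqref{opp},
\[\ip{\Lambda_\gamma\Phi,T}=\lim_F\ip{T,bu_\alpha}+\lim_F\ip{\Theta,u_\alpha\cdot T}.\]
Choose $a\in A(G)$ equal to $1$ on $C_\gamma$. Then $ab\in A(G)$ and $bu_\alpha=abu_\alpha$. So the first limit is $\ip{\Lambda_\gamma\cdot T,ab}=\ip{b,\phi_\gamma\cdot S_\gamma}$. For the second, note that $u_\alpha\cdot T\prec u_\alpha\cdot k_I$ in $\UC(G)$. As $\mu$ vanishes on $C_r^*(G)$, \eqref{maj} and (c) give
\[|\ip{\Theta,u_\alpha\cdot T}|\le\mu(u_\alpha\cdot k_I)\le\mu(d_I)=m_\Phi(J).\qedhere\]
\end{proof}

The next observation takes the place of the Mazur property used in \cite{Neu,FG}.

\begin{lemma}\label{mazur}
For each $\Phi\in A(G)^{**}$ there are contractions $S_F\in\VN(G)$ with $\lim_FS_F=0$ and $\lim_F\ip{\Phi,S_F}=\dist(\Phi,A(G))$.
\end{lemma}

\begin{proof}
Since $E_F$ is finite-dimensional, the norm of $\Phi$ on $E_F^\perp\subseteq\VN(G)$ is $\dist(\Phi,E_F)$. Choose a contraction $S_F\in E_F^\perp$ at which $\Phi$ is within $1/|F|$ of this number.
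\end{proof}

\section{Application I: the algebra $A(G)^{**}$}

In Theorems \ref{alg} and \ref{two}, $G$ is non-discrete and amenable, with $\kappa(G)\le w(G)=\eta$.

Choose $\phi_F\in\St_c$ with $\|\phi_Fv_\iota-v_\iota\|<1/|F|$ for $\iota\in F$. Then $\lim_F\phi_F\cdot S=S$ for $S\in\VN(G)$, and the convergence is in norm when $S\in\UC(G)$. Apply Theorem \ref{fact} with $\Gamma=\eta\times\F\times\F$ and $\phi_{(\nu,F,F')}=\phi_{F'}$. For $\nu<\eta$ and any ultrafilter $p$ on $\eta$, define
\[\Psi_{\nu,F}=\lim_{F'}\Lambda_{(\nu,F,F')},\qquad\Psi_\nu=\lim_F\Psi_{\nu,F},\qquad\Psi_p=\lim_{\nu\to p}\Psi_\nu.\]
All these are states vanishing on $C_r^*(G)$. Recall that there are $2^{2^\eta}$ ultrafilters on $\eta$.

\subsection{Algebraic structure}

\begin{theorem}\label{alg}
\begin{enumerate}
\item For all contractions $(S_\nu)_{\nu<\eta}$ in $\VN(G)$, there is a contraction $T$ with $\Psi_\nu\cdot T=S_\nu$ for every $\nu$.
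\item If $p_1,\dots,p_n$ are distinct, then
\[\Bigl\|\sum_{i=1}^n\Phi_i\Psi_{p_i}\Bigr\|=\sum_{i=1}^n\|\Phi_i\|\qquad(\Phi_1,\dots,\Phi_n\in A(G)^{**}).\]
\end{enumerate}
Thus each $\Psi_p$ is a right isometry. The $2^{2^\eta}$ left ideals $A(G)^{**}\Psi_p$ have zero pairwise intersections, and every non-zero right ideal of $A(G)^{**}$ has dimension at least $2^{2^\eta}$.
\end{theorem}

\begin{proof}
For (i), use \eqref{F1} with $J=\Gamma$ and $S_{(\nu,F,F')}=S_\nu$, and take limits.

For (ii), choose disjoint sets $B_i\in p_i$. Given contractions $R_1,\dots,R_n$, apply (i) with $S_\nu=R_i$ on $B_i$. Then $\Psi_{p_i}\cdot T=R_i$, so $\ip{\sum\Phi_i\Psi_{p_i},T}=\sum\ip{\Phi_i,R_i}$. Taking the supremum gives one inequality, and the other is the triangle inequality. The remaining assertions follow from (ii).
\end{proof}

Such ideal structure was obtained for special classes of groups in \cite{FNM10} and \cite[Theorems 9.3 and 9.4]{FG}. For general compact groups whose weight has uncountable cofinality, \cite{FG} gives right cancellable finite sets, where Theorem \ref{alg} gives single right isometries.

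\subsection{Topological centres}

\begin{theorem}\label{two}
Let $p_1,\dots,p_n$ be distinct ultrafilters on $\eta$.
\begin{enumerate}
\item For every $\Phi\in A(G)^{**}$,
\[\sum_{i=1}^n\|[\Phi,\Psi_{p_i}]\|\ge(n-1)\dist(\Phi,A(G)).\]
In particular, the commutant of any two distinct elements $\Psi_p,\Psi_q$ is $A(G)$.
\item The same inequality holds in $\UC(G)^*$, with $B(G)$ in place of $A(G)$.
\item Let $\Phi\in A(G)^{**}$. If the map $\Psi\mapsto\Phi\Psi$, restricted to the states, is weak$^*$-continuous at a single point $\Psi_p$, then $\Phi\in A(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $\Phi|_{\UC(G)}=b+\Theta$ as in Theorem \ref{fact}. Subtracting an element of $A(G)$ from $\Phi$ changes neither side of the inequality, so we may assume that $b\in B_s(G)$. The $\ell^1$-decomposition of $\UC(G)^*$ gives
\[\|\Theta\|\le\dist(\Phi,A(G))\le\|\Phi\|.\]

Let $S\in\VN(G)$ be a contraction. The functional on $B_r(G)=A(G)\oplus_1B_s(G)$ which equals $S$ on the first summand and $0$ on the second has norm at most $1$. By Goldstine's theorem, there are contractions $S_F\in C_r^*(G)$ with
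\[\lim_FS_F=S,\qquad\lim_F\ip{b,S_F}=0.\]
Choose disjoint sets $B_i\in p_i$, and put $J_i=B_i\times\F\times\F$. Let $T_i$ be given by Theorem \ref{fact} for $J_i$ and the family $S_{(\nu,F,F')}=S_F$.

Taking limits in \eqref{F1} gives $\Psi_{p_i}\cdot T_i=S$, and so $\ip{\Phi\Psi_{p_i},T_i}=\ip{\Phi,S}$. On the other hand,
\[\lim_F\lim_{F'}\ip{b,\phi_{F'}\cdot S_F}=\lim_F\ip{b,S_F}=0.\]
Since $\Psi\mapsto\Psi\Phi$ is weak$^*$-continuous, \eqref{F2} gives $|\ip{\Psi_{p_i}\Phi,T_i}|\le m_\Phi(J_i)$. As $S$ was arbitrary,
\[\|[\Phi,\Psi_{p_i}]\|\ge\|\Phi\|-m_\Phi(J_i).\]
The sets $J_i$ are disjoint, so the sum of these norms is at least $n\|\Phi\|-\|\Theta\|$. This proves (i).

(ii) As $B(G)$ is central, it suffices to consider $\Theta\in C_r^*(G)^\perp$. Its distance to $B(G)$ is $\|\Theta\|$. By \eqref{lift} and (i),
\[\sum_i\|[\Theta,\Psi_{p_i}]\|\ge(n-1)\dist(\phi_F\Theta,A(G))\ge(n-1)\|(\phi_F\Theta)|_{\UC(G)}\|.\]
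The last norm tends to $\|\Theta\|$ along $\mathcal U$.

(iii) Take $S_F$ from Lemma \ref{mazur}. Let $T$ correspond to $J=\Gamma$ and $S_{(\nu,F,F')}=S_F$. Then $\Psi_{\nu,F}\cdot T=S_F$ and $\Psi_p\cdot T=0$. The states $\Psi_{\nu,F}$ converge to $\Psi_p$ along the product ultrafilter $p\otimes\mathcal U$. By continuity,
\[\dist(\Phi,A(G))=\lim_{\nu\to p}\lim_F\ip{\Phi\Psi_{\nu,F},T}=\ip{\Phi\Psi_p,T}=0.\qedhere\]
\end{proof}

The number two in (i) cannot be lowered. If the commutant of a single element were $A(G)$, that element would lie in $A(G)$ and would commute with all of $A(G)^{**}$.

We now drop the assumptions on the cardinal invariants and allow discrete groups.

\begin{theorem}\label{sharp}
Let $G$ be any amenable locally compact group. Then
\[\dist(\Phi,A(G))\le\|\ad_\Phi\|\le2\dist(\Phi,A(G))\qquad(\Phi\in A(G)^{**}).\]
Both constants are optimal.
\end{theorem}

\begin{proof}
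The upper estimate holds because $A(G)$ is central. For the lower estimate, put $\eta=\max(w(G),\aleph_0)$.

\emph{Reduction to $\kappa(G)\le\eta$.} Call an open subgroup $H$ small if $\kappa(H)\le\eta$, and fix a small $H_0$. Each $S\in\VN(G)$ lies in $\VN(H)$ for some small $H$ (compare \cite{Hu06}). Indeed, $L^2(H_0)$ has density at most $\eta$, so $SL^2(H_0)\subseteq L^2(H)$ for some small $H\supseteq H_0$. Then $S$ and $1_H\cdot S$ agree on $L^2(H_0)$, and hence on all its right translates.

Given a small $H_n$, take a dense subset of $A(H_n)$ of cardinality at most $\eta$. For each $v$ in it, choose a sequence of contractions norming $\Phi-v$. Let $H_{n+1}\supseteq H_n$ be small and such that $\VN(H_{n+1})$ contains all these operators. The union $H=\bigcup H_n$ is small and amenable, and $\bigcup A(H_n)$ is dense in $A(H)$. So $\Phi_H=\Phi|_{\VN(H)}$ satisfies
\[\dist(\Phi_H,A(H))\ge\dist(\Phi,A(G)),\qquad\|\ad_{\Phi_H}\|\le\|\ad_\Phi\|.\]
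We may therefore replace $G$ by $H$.

\emph{Non-discrete groups.} Theorem \ref{two}(i) gives $n\|\ad_\Phi\|\ge(n-1)\dist(\Phi,A(G))$ for every $n$, as required.

\emph{Countable discrete groups.} Here $\UC(G)=C_r^*(G)$, and we may assume that $b=\Phi|_{C_r^*(G)}$ lies in $B_s(G)$. Then $b^\sharp$ is orthogonal to the canonical trace $\tau$. So for each $\delta>0$ there is $c\in C_r^*(G)$ with $0\le c\le1$, $\tau(c)<\delta$ and $b^\sharp(1-c)<\delta$. If $\phi\in\St$ is far enough along an approximate identity, then $\ip{1-c,\phi b^\sharp}<\delta$ as well. The spectral projection $q$ of $c$ for $[\frac12,1]$ satisfies
\[\tau(q)\le2\delta,\qquad\ip{1-q,\phi b^\sharp}\le2\delta.\]

A normal positive functional is small on projections of small trace, and $\tau(\bigvee q_l)\le\sum\tau(q_l)$. We can therefore choose inductively an approximate identity $(\phi_n)$ in $\St$ and projections $q_n$ such that $\rho_n=\phi_nb^\sharp$ satisfies
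\[\rho_n(1-q_n)<2^{-n},\qquad\rho_n\Bigl(\bigvee_{l>n}q_l\Bigr)<2^{-n}.\]
The projections $r_n=\bigvee_{l\ge n}q_l-\bigvee_{l>n}q_l$ are orthogonal, and $\rho_n(1-r_n)\to0$.

Let $S$ be a contraction and let $I\subseteq\mathbb N$ be infinite. Put $T=(1-r_I)S(1-r_I)$, and let $\Psi$ be a weak$^*$ cluster point of the sequence $(\phi_n)_{n\in I}$. Then $\Phi\Psi=\Phi$. By \eqref{maj}, $|\ip{b,\phi_n\cdot T}|\le\rho_n(1-r_I)\to0$ along $I$, so $\ip{\Psi\Phi,T}=0$. The Cauchy--Schwarz inequality now gives
\[\|\ad_\Phi\|\ge|\ip{\Phi,T}|\ge|\ip{\Phi,S}|-2\bigl(2\|\Phi\|\,\Phi^\sharp(r_I)\bigr)^{1/2}.\]
Splitting $\mathbb N$ into many infinite sets makes $\Phi^\sharp(r_I)$ arbitrarily small for one of them. Hence $\|\ad_\Phi\|\ge\|\Phi\|\ge\dist(\Phi,A(G))$.

\emph{Optimality.} Theorem \ref{alg}(ii) gives $\|[\Psi_p,\Psi_q]\|=2$ for $p\ne q$. So the upper estimate is an equality for $\Phi=\Psi_p$.

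For the lower estimate, take $G=\mathbb R$ and identify $A(G)$ with $L^1(\mathbb R)$. Let $\Phi$ be a weak$^*$ cluster point of $n1_{(0,1/n)}-n1_{(-1/n,0)}$. Testing on $1_{(0,\delta)}-1_{(-\delta,0)}$ shows that $\dist(\Phi,A(G))=\|\Phi\|=2$. Since $\Phi$ is a difference of two right identities, $\Psi\Phi=0$ for all $\Psi$. Thus $\|\ad_\Phi\|\le2$.
\end{proof}

\section{Application II: the algebra $\UC(G)^*$}

Here $G$ need not be amenable. The topological centre of $C_r^*(G)^\perp$ is the set of its elements $\Theta$ for which $\Psi\mapsto\Theta\Psi$ is weak$^*$-continuous on $C_r^*(G)^\perp$.

\begin{theorem}\label{uc}
Let $G$ be a locally compact group.
\begin{enumerate}
\item The topological centre of $C_r^*(G)^\perp$ is $\{0\}$, and that of $\UC(G)^*$ is $B_r(G)$.
\item If $G$ is $\sigma$-compact, there are $\Psi_1,\Psi_2\in C_r^*(G)^\perp$ whose commutant in $\UC(G)^*$ is $B_r(G)$.
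\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is discrete, then $C_r^*(G)^\perp=\{0\}$ and there is nothing to prove. Assume that $G$ is non-discrete.

(i) Since $B_r(G)$ is central, the second assertion follows from the first. Let $\Theta$ be in the topological centre of $C_r^*(G)^\perp$. For each open $\sigma$-compact subgroup $H$, its restriction lies in the topological centre of $C_r^*(H)^\perp$. The union of the spaces $\UC(H)$ is dense in $\UC(G)$, so we may assume that $G$ is $\sigma$-compact.

Let $\phi\in\St_c$ and $v\in A(G)$. Put $\Phi=\phi v\Theta\in A(G)^{**}$, and take $S_F$ from Lemma \ref{mazur}. Apply Theorem \ref{fact} with $\Gamma=J=\F$ and with every $\phi_\gamma$ equal to $\phi$. Then $\Lambda_F\cdot T=\phi\cdot S_F$, so $\Lambda=\lim_F\Lambda_F$ satisfies $\Lambda\cdot T=0$. By continuity,
\[\dist(\Phi,A(G))=\lim_F\ip{\Theta\Lambda_F,v\cdot T}=\ip{\Theta\Lambda,v\cdot T}=0.\]
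Thus $\Phi$ belongs to $A(G)$ and vanishes on $C_r^*(G)$, whence $\Phi=0$. The products $\phi v$ span an ideal with empty hull, which is dense in $A(G)$. Therefore $\Theta=0$.

(ii) For each $g\in G$ there is $\phi\in\St_c$ with $|\phi(g)-1|<\frac14$. To see this, take a non-zero $f\ge0$ in $C_c(G)$ and put $\xi=\sum_{j=1}^l\lambda(g^j)f$. Then $\|\lambda(g)\xi-\xi\|\le2\|f\|$, whereas $\|\xi\|^2\ge l\|f\|^2$. Normalize $\xi$ and take $l$ large.

By regularity and $\sigma$-compactness, there are $\phi_n\in\St_c$ and non-negative $a_n\in A(G)$ such that $|\phi_n-1|<\frac14$ on $\supp a_n$, $\sum\|a_n\|<\infty$, and $a=\sum a_n$ is strictly positive on $G$. The function $a'=\sum a_n\phi_n$ satisfies $|a'|\ge\frac34a$. Apply Theorem \ref{fact} with $\Gamma=\mathbb N\times\{1,2\}$ and $\phi_{(n,i)}=\phi_n$. Put
\[\Psi_i=\sum_na_n\Lambda_{(n,i)},\qquad J_i=\mathbb N\times\{i\}\qquad(i=1,2).\]
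We show that the restrictions of $\Psi_1,\Psi_2$ to $\UC(G)$ have the required property. It suffices to prove that any $\Theta\in C_r^*(G)^\perp$ commuting with both is zero.

Fix $g\in G$ and $0<\eps<a(g)/8$. Since $\{g\}$ is a set of synthesis, each element of $A(G)$ can be approximated in norm by functions that are constant near $g$. Apply this to $a'$ and to finitely many of the $a_n$, and use $\sum\|a_n\|<\infty$ for the rest. We obtain a neighbourhood $U$ of $g$ such that, whenever $v\in A(G)$ is supported in $U$, the element $\Phi=v\Theta$ of $A(G)^{**}$ satisfies
\[\|a'\Phi-a'(g)\Phi\|\le\eps\|\Phi\|,\qquad\sum_n\|a_n\Phi-a_n(g)\Phi\|\le\eps\|\Phi\|.\]
This $\Phi$ vanishes on $C_r^*(G)$, and it commutes with $\Psi_1$ and $\Psi_2$ by \eqref{lift}.

For a contraction $S$, let $T_i$ correspond to $J_i$ and the constant family $S$. Then $\Psi_i\cdot T_i=a'\cdot S$ by \eqref{F1}. Using \eqref{F2} with $b=0$, we find
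\[|\ip{a'\Phi,S}|=|\ip{\Phi\Psi_i,T_i}|=|\ip{\Psi_i\Phi,T_i}|\le a(g)\,m_\Phi(J_i)+\eps\|\Phi\|.\]
Take the supremum over $S$ and add the inequalities for $i=1,2$. This gives
\[\bigl(\tfrac32a(g)-2\eps\bigr)\|\Phi\|\le\bigl(a(g)+2\eps\bigr)\|\Phi\|,\]
so $\Phi=0$. By a partition of unity, $v\Theta=0$ for every compactly supported $v\in A(G)$. Hence $\Theta=0$.
\end{proof}

\begin{example}\label{free}
Statement (ii) fails without $\sigma$-compactness. Let $G=\mathbb T\times\mathbb F$, where $\mathbb F$ is a discrete free group of uncountable rank. Suppose that $g_1,\dots,g_n\in\mathbb F$ are distinct words of length $l$ and that $x_1,\dots,x_n$ are contractions in $\VN(\mathbb T)=\ell^\infty(\mathbb Z)$. Haagerup's inequality \cite{Haa}, applied in each coordinate, gives
\[\Bigl\|\sum_{i=1}^nx_i\otimes\lambda(g_i)\Bigr\|\le(l+1)\sqrt n.\]
It follows that each $\Psi\in\UC(G)^*$ vanishes on $\ell^\infty(\mathbb Z)\otimes\lambda(g)$ for all but countably many $g$.

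Given countably many such $\Psi$, we can thus find $g$ such that $v=1_{\mathbb T\times\{g\}}$ annihilates them all. A free ultrafilter on $\mathbb Z$ defines a non-zero $\Theta\in C_r^*(G)^\perp$ with $v\Theta=\Theta$. Then $\Theta\Psi=\Psi\Theta=0$ for each of the given elements. So no countable set determines the centre of $\UC(G)^*$.
\end{example}

\begin{finalremarks}
\begin{enumerate}
\item Theorem \ref{two} applies to the compact groups left open in \cite[Final remarks 9.7]{FG}, namely $SU(3)$ and the non-metrizable groups whose weight has countable cofinality. The lecture abstract \cite{NeuF} reports a result of Losert according to which $A(SU(3))$ is not strongly Arens irregular. We know of no published proof, and the case is described as undecided in \cite{FG}. Theorem \ref{two} is incompatible with that report.
\item Amenability cannot simply be omitted from Theorem \ref{sharp}. By \cite{Lo16}, the lower estimate fails with any positive constant for discrete groups containing a non-abelian free group.
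\item We have not decided whether two elements determine the centre of $A(G)^{**}$ for every amenable group. For discrete groups, and when $\kappa(G)>w(G)$, the test elements in the proof of Theorem \ref{sharp} depend on $\Phi$.
\end{enumerate}
\end{finalremarks}

\begin{thebibliography}{99}

\bibitem{Arens} R. Arens, \emph{The adjoint of a bilinear operation}, Proc. Amer. Math. Soc. \textbf{2} (1951), 839--848.

\bibitem{Ars} G. Arsac, \emph{Sur l'espace de Banach engendr\'e par les coefficients d'une repr\'esentation unitaire}, Publ. D\'ep. Math. (Lyon) \textbf{13} (1976), no. 2, 1--101.

\bibitem{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{BIP} T. Budak, N. I\c{s}\i k and J. Pym, \emph{Minimal determinants of topological centres for some algebras associated with locally compact groups}, Bull. Lond. Math. Soc. \textbf{43} (2011), 495--506.

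\bibitem{DL} H. G. Dales and A. T.-M. Lau, \emph{The second duals of Beurling algebras}, Mem. Amer. Math. Soc. \textbf{177} (2005).

\bibitem{DLS} H. G. Dales, A. T.-M. Lau and D. Strauss, \emph{Banach algebras on semigroups and on their compactifications}, Mem. Amer. Math. Soc. \textbf{205} (2010).

\bibitem{Ey} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{FNP} S. Ferri, M. Neufang and J. Pachl, \emph{Minimal sets determining the topological centre of the algebra $LUC(G)^*$}, arXiv:1310.7931.

\bibitem{FG} M. Filali and J. Galindo, \emph{$\ell^1$-bases, algebraic structure and strong Arens irregularity of Banach algebras in harmonic analysis}, arXiv:2412.15029.

\bibitem{FNM10} M. Filali, M. Neufang and M. Sangani Monfared, \emph{On ideals in the bidual of the Fourier algebra and related algebras}, J. Funct. Anal. \textbf{258} (2010), 3117--3133.

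\bibitem{FNM11} M. Filali, M. Neufang and M. Sangani Monfared, \emph{Weak factorizations of operators in the group von Neumann algebras of certain amenable groups and applications}, Math. Ann. \textbf{351} (2011), 935--961.

\bibitem{FS07} M. Filali and P. Salmi, \emph{Slowly oscillating functions in semigroup compactifications and convolution algebras}, J. Funct. Anal. \textbf{250} (2007), 144--166.

\bibitem{FS20} M. Filali and P. Salmi, \emph{Topological centres of weighted convolution algebras}, J. Funct. Anal. \textbf{278} (2020), no. 11.

\bibitem{Gra} E. E. Granirer, \emph{Density theorems for some linear subspaces and some $C^*$-subalgebras of $VN(G)$}, Symposia Mathematica XXII, Academic Press, 1977, 61--70.

\bibitem{Haa} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis I}, Springer, 1963.

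\bibitem{Hu95} Z. Hu, \emph{On the set of topologically invariant means on the von Neumann algebra $VN(G)$}, Illinois J. Math. \textbf{39} (1995), 463--490.

\bibitem{Hu06} Z. Hu, \emph{Open subgroups and the centre problem for the Fourier algebra}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3085--3095.

\bibitem{KL} E. Knill and R. Laflamme, \emph{Theory of quantum error-correcting codes}, Phys. Rev. A \textbf{55} (1997), 900--911.

\bibitem{LL93} A. T.-M. Lau and V. Losert, \emph{The $C^*$-algebra generated by operators with compact support on a locally compact group}, J. Funct. Anal. \textbf{112} (1993), 1--30.

\bibitem{LL05} A. T.-M. Lau and V. Losert, \emph{The centre of the second conjugate algebra of the Fourier algebra for infinite products of groups}, Math. Proc. Cambridge Philos. Soc. \textbf{138} (2005), 27--39.

\bibitem{Lep} H. Leptin, \emph{Sur l'alg\`ebre de Fourier d'un groupe localement compact}, C. R. Acad. Sci. Paris S\'er. A \textbf{266} (1968), 1180--1182.

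\bibitem{Lo08} V. Losert, \emph{Further results on the centre of the bidual of Fourier algebras}, lecture, CIRM, November 2008.

\bibitem{Lo16} V. Losert, \emph{The centre of the bidual of Fourier algebras (discrete groups)}, Bull. Lond. Math. Soc. \textbf{48} (2016), 968--976.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{Neu} M. Neufang, \emph{A unified approach to the topological centre problem for certain Banach algebras arising in abstract harmonic analysis}, Arch. Math. \textbf{82} (2004), 164--171; arXiv:math/0201079.

\bibitem{NeuF} \emph{Topological centres for group algebras, actions, and quantum groups}, abstract of a lecture by M. Neufang, Fields Institute.

\end{thebibliography}

\end{document}
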